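\documentclass[reqno,a4paper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\JS{\mathrm{JS}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Band operators and Pearson equations]{Band operators, Pearson equations and the $q$-differential equations of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an operator act on the monomials by a band matrix of any width, whose entries are arbitrary complex numbers. We prove that if it is symmetric for a positive-definite form, in any number of variables, then it is a finite sum of differential operators composed with dilations. Such an operator, other than a multiplication, exists if and only if the form satisfies a Pearson or a $q$-Pearson equation. In one variable, up to dilations by roots of unity, the operator is either differential or $q$-differential for a single $q$. The same holds for every band operator that has an orthogonal polynomial sequence as eigenfunctions with distinct eigenvalues, with no positivity assumption. This extends to all bandwidths the trichotomy found by Zhedanov for two-diagonal operators. The $q$-Jacobi-Stirling numbers then bring the operator to self-adjoint form.
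\end{abstract}

\maketitle

\section{Introduction and main results}

Classification problems for orthogonal polynomials usually begin by fixing a calculus, that of the derivative or that of a $q$-derivative, and then ask which polynomials are eigenfunctions of an operator in that calculus. In this paper no calculus is fixed. We assume only that the operator sends each monomial to a combination of nearby monomials, and we show that orthogonality forces one of the familiar calculi.

Let $\cP=\C[x_1,\dots,x_d]$ and $\N=\{0,1,2,\dots\}$. We use multi-index notation, with $\one=(1,\dots,1)$ and inequalities read coordinatewise; ``for all large $N$'' means that every coordinate of $N$ is large. A \emph{form} is an element $u$ of the dual space $\cP'$. Its moments are $(u)_n=\la u,x^n\ra$, and $\la pu,f\ra=\la u,pf\ra$. It is \emph{positive-definite} if it has real moments and $\la u,f^2\ra>0$ for every real $f\neq0$. When $d=1$, it is \emph{regular} if it has a monic orthogonal polynomial sequence (MOPS). For $\omega\in(\C^*)^d$ we put
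$$
(h_\omega f)(x)=f(\omega_1x_1,\dots,\omega_dx_d),\qquad \theta_i=x_i\partial_i .
$$
On forms, $\la h_\omega u,f\ra=\la u,h_\omega f\ra$ and $\la\partial_iu,f\ra=-\la u,\partial_if\ra$. In one variable, $D_q=(h_q-1)/((q-1)x)$ and $[n]_q=(q^n-1)/(q-1)$, with $D_1=d/dx$ and $[n]_1=n$.

\begin{definition}
A linear operator $L$ on $\cP$ is a \emph{band operator} of half-width $s$ if
\begin{equation}\label{band}
Lx^n=\sum_{j\in J}c_j(n)\,x^{n+j},\qquad J=\{-s,\dots,s\}^d,\quad n\in\N^d .
\end{equation}
Its \emph{diagonals} $c_j:\N^d\to\C$ are arbitrary functions, except that $c_j(n)=0$ when $n+j\notin\N^d$.
\end{definition}

The known examples are the \emph{differential--dilation operators}. These are the operators on $\cP$ given by finite sums
\begin{equation}\label{dd}
L=\sum_{\omega\in(\C^*)^d}\ \sum_{k\in\N^d}a_{\omega,k}(x)\,\theta^kh_\omega
\end{equation}
with Laurent polynomials $a_{\omega,k}$. Equivalently, they are the band operators whose diagonals are \emph{exponential polynomials}, that is, linear combinations of the functions $n^k\omega^n$. The expression \eqref{dd} is unique. We call the $\omega$ that occur in it the \emph{bases} of $L$, and we write $\kappa_\omega$ for the largest $|k|$ with $a_{\omega,k}\ne0$.

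Bochner \cite{Bochner} and Hahn \cite{Hahn} treated second-order operators in $D_1$ and in $D_q$. Krall \cite{Krall} asked for all MOPS of eigenfunctions of a differential operator of any order, and Castillo and Shapiro \cite{CS} have recently found them. Loureiro and Zeng \cite{LZ} constructed self-adjoint $q$-differential operators $\cL_{k;q}$ of every even order for the $q$-classical polynomials, and introduced the $q$-Jacobi-Stirling numbers to compare them with the powers of the second-order operator. Non-classical families with equations of higher order are known in the $q$-calculus \cite{AD,VZ} and in the calculus of $d/dx$ and the reflection $h_{-1}$ \cite{VYZ}.

The question whether there are further calculi was taken up by Zhedanov. In \cite{Zh1} he classified the MOPS of eigenfunctions of operators $x^n\mapsto\lambda_nx^n+\mu_nx^{n-1}$ with arbitrary coefficients, and found just the three calculi above. The operators $x^n\mapsto\lambda_nx^n+\nu_nx^{n-2}$ were treated in \cite{TVYZ}. In \cite{Zh2} he studied Hahn's property for a one-diagonal operator $x^n\mapsto\mu_nx^{n-1}$. He showed that $\mu_n$ is an exponential polynomial when the adjoint operator is banded, and he left open which exponentials can occur together beyond the first case. We treat all bandwidths and all dimensions. One class of forms has to be excluded.

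\begin{definition}
A set $Z\subset\N^d$ has \emph{density zero} if $\#(Z\cap[0,R)^d)=o(R^d)$. A form $u$ is \emph{lacunary} if $\{n:(pu)_n\neq0\}$ has density zero for some polynomial $p\neq0$.
\end{definition}

A positive-definite form is never lacunary (Lemma \ref{lem:nonlac}). We say that $M$ is an \emph{adjoint} of $L$ for the forms $u,v$ if
\begin{equation}\label{adj}
\la u,(Lf)\,g\ra=\la v,f\,(Mg)\ra,\qquad f,g\in\cP ,
\end{equation}
and that $L$ is \emph{symmetric} for $u$ if this holds with $v=u$ and $M=L$. An operator with an orthogonal basis of eigenfunctions is symmetric.

\begin{thm}\label{thm:rigid}
Let $u,v$ be non-lacunary forms in $d$ variables, and let $L,M$ be band operators of half-width $s$ satisfying \eqref{adj}. Then $L$ and $M$ are differential--dilation operators. If $u$ is positive-definite, then the bases of $L$ satisfy
\begin{equation}\label{bound}
\sum_\omega(1+\kappa_\omega)\leqslant(2s+1)^d(2s+2)^d .
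\end{equation}
\end{thm}

Multiplication by a polynomial is symmetric for every form. The next result says which forms admit anything else.

\begin{thm}\label{thm:pearson}
For a non-lacunary form $u$ in $d$ variables, the following are equivalent.
\begin{enumerate}
\item[(a)] Some band operator other than a multiplication is symmetric for $u$.
\item[(b)] Some band operator other than a multiplication has a banded adjoint for $u$ and $v=u$.
\item[(c)] The form $u$ satisfies one of the equations
\begin{align}
\textstyle\sum_i\partial_i(\Phi_iu)+\Psi u&=0 &&(\Phi_i,\Psi\in\cP,\ \text{some }\Phi_i\neq0),\label{P}\\
h_\omega(pu)&=ru &&(p,r\in\cP\setminus\{0\},\ \omega\neq\one).\label{qP}
\end{align}
\end{enumerate}
\end{thm}

For $d=1$, equation \eqref{P} defines the semiclassical forms \cite{Maroni}. Equation \eqref{qP} is equivalent to the equation $D_\omega(\Phi u)+\Psi u=0$ of the $q$-semiclassical forms \cite{Kheriji}, where we allow $\omega$ to be a root of unity. Theorem \ref{thm:pearson} therefore characterises the union of these classes by a property that mentions neither a derivative nor a parameter $q$.

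In one variable the different calculi cannot be mixed.

\begin{thm}\label{thm:three}
Let $d=1$, and let $u,v,L,M$ be as in Theorem \ref{thm:rigid}. There are $\gamma\in\C^*$ and a root of unity $\zeta$, of order $\ell\geqslant1$, such that
\begin{equation}\label{normal}
L=\Big(\sum_{i=0}^{\ell-1}L_i\,h_\zeta^{\,i}\Big)h_\gamma
\end{equation}
and one of the following holds, with Laurent polynomial coefficients in both cases:
\begin{enumerate}
\item[(D)] every $L_i$ is a differential operator;
\item[(Q)] every $L_i$ is a linear combination of integer powers of $h_q$, for one $q$ that is not a root of unity.
\end{enumerate}
If $u=v$, we may take $\gamma=1$. If $u$ is positive-definite, we may take $\ell\leqslant2$. If $u$ is given by a positive measure on $[0,\infty)$, we may take $\ell=1$ and $q>0$.
\end{thm}

For non-lacunary forms, this gives the following answer to the question left open in \cite[\S5]{Zh2}: the ratios of the bases generate a group of rank at most one, and polynomial factors occur only when the rank is zero. For eigenvalue problems the hypothesis on lacunarity takes care of itself.

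\begin{cor}\label{cor:BK}
Let $\{P_n\}_{n\geqslant0}$ be the MOPS of a regular form $u$, and let $L$ be a band operator with $LP_n=\lambda_nP_n$ for all $n$. Assume either that $u$ is positive-definite, or that no value occurs infinitely often among the $\lambda_n$. Then $L$ has the form \eqref{normal} with $\gamma=1$. On each residue class modulo $\ell$, the eigenvalue $\lambda_n$ is a polynomial in $n$ in case \textup{(D)} and a Laurent polynomial in $q^n$ in case \textup{(Q)}.
\end{cor}

Thus the Bochner--Krall problem for arbitrary band operators has no solutions outside its differential, $q$-differential and Dunkl-type versions. Suppose for example that $u$ is a positive measure on $[0,\infty)$, and that $\lambda_n$ is unbounded but grows subexponentially. Then case (Q) is impossible and $L$ is a differential operator. By \cite{CS}, the measure is then a Laguerre or Jacobi density, with masses allowed only at endpoints whose exponent is a nonnegative integer.

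Our last theorem is a converse to the self-adjoint representation in \cite[Corollary 1]{LZ}. In terms of forms, that representation says that $\la u,(\cL_{k;q}f)g\ra=\la w,D_q^kf\,D_q^kg\ra$ for a polynomial multiple $w$ of $u$.

\begin{thm}\label{thm:lagrange}
Let $d=1$, and let $L$ be a band operator symmetric for a non-lacunary form $u$, with $\ell=1$ and $\gamma=1$ in \eqref{normal}. Put $q=1$ in case \textup{(D)}. Then there are forms $u_0,\dots,u_k$ such that
\begin{equation}\label{lagrange}
\la u,(Lf)\,g\ra=\sum_{j=0}^k\la u_j,\,D_q^jf\;D_q^jg\ra,\qquad f,g\in\cP,
\end{equation}
and each $u_j$ satisfies $p_ju_j=r_ju$ for some polynomials $p_j\neq0$ and $r_j$.
\end{thm}

Recall \cite{KM} that a regular form is $q$-classical, for $|q|\neq1$, if $D_q(\Phi u)+\Psi u=0$ with $\Phi$ monic, $\deg\Phi\leqslant2$ and $\deg\Psi=1$. Its MOPS then consists of eigenfunctions of $\cL_q=\Phi D_q\circ D_{q^{-1}}-\Psi D_{q^{-1}}$. Let $\Gamma(u)$ be the set consisting of $1$ and all $\omega$ for which an equation \eqref{qP} holds.

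\begin{cor}\label{cor:classical}
Let $u$ be $q$-classical with $\Gamma(u)=q^{\Z}$. Then every band operator having the MOPS of $u$ as eigenfunctions is a polynomial in $\cL_q$, and hence a linear combination of the operators $\cL_{k;q}$ of \cite{LZ}.
\end{cor}

For differential operators and classical polynomials the analogous statement is due to Miranian \cite{Miranian}.

The results have two limits. We do not list the MOPS that occur in case (Q) of Corollary \ref{cor:BK}, or in case (D) with $\ell>1$. We also work only with the monomial basis, so the Askey--Wilson operator is not covered.

The paper is organised as follows. In Section \ref{sec:fe} we solve a functional equation on $\N^d$ and deduce Theorem \ref{thm:rigid}. Section \ref{sec:pearson} contains the proofs of the other statements. In Section \ref{sec:examples} we examine three $q$-classical families, give an application to Hankel matrices, and show that the hypotheses of Theorem \ref{thm:rigid} cannot be dropped.

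\section{A functional equation on the lattice}\label{sec:fe}

Taking $f=x^n$ and $g=x^m$ in \eqref{adj} gives an equation of the shape
\begin{equation}\label{fe}
\sum_{i=1}^{r}a_i(n)A_i(n+m)=\sum_{j=1}^{r'}b_j(m)B_j(n+m),\qquad n,m\in\N^d .
\end{equation}
It is related to the equations of Levi-Civita type, for which see \cite{AS}. When $d=r=1$, one can eliminate the $A_i$ and $B_j$ by a determinant, as in \cite[\S4]{Zh2}. For larger $r$ that elimination is nonlinear in the $a_i$, and we argue differently.

\subsection{Solution of the equation}

We write $e_l$ for the unit vectors and $(\tau_lF)(n)=F(n+e_l)$. The following fact will be used repeatedly.
\begin{itemize}
\item[($*$)] If $E$ is a finite-dimensional space of functions on $\N^d$, there is an $R$ such that the only element of $E$ vanishing on $[0,R]^d$ is $0$.
\end{itemize}
Indeed, the kernels of the restriction maps decrease and have zero intersection.

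\begin{prop}\label{prop:fe}
Let $a_i,A_i,b_j,B_j:\N^d\to\C$ satisfy \eqref{fe}. Suppose that no nontrivial linear combination of the $A_i$, and none of the $B_j$, has support of density zero. Then all the $a_i$ and $b_j$ are exponential polynomials.
\end{prop}

\begin{proof}
Let $V$ and $V'$ be the spans of the $a_i$ and of the $b_j$. For $N\in\N^d$ put
$$
F_N=\sum_iA_i(N)\,a_i\in V,\qquad G_N=\sum_jB_j(N)\,b_j\in V' .
$$
Then \eqref{fe} reads
\begin{equation}\label{reflect}
F_N(n)=G_N(N-n),\qquad 0\leqslant n\leqslant N .
\end{equation}

\emph{Step 1. For each $l$, some nonzero polynomial in $\tau=\tau_l$ annihilates $V$.}
Suppose not. The $\C[\tau]$-module generated by $V$ is then finitely generated and not torsion, so it has a nonzero homomorphism $\varphi$ to $\C[\tau]$. Let $e$ be the largest degree of the polynomials $\varphi(a_i)$, and put
$$
\Pi_N=\varphi(F_N)=\sum_iA_i(N)\,\varphi(a_i),\qquad Z=\{N:\Pi_N\neq0\}.
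$$
Some coefficient of $\Pi_N$ is a nontrivial combination of the $A_i(N)$. Hence $Z$ has upper density $\delta>0$.

Choose $D$ with $r'(e+1)<\delta(D+1)$. Then choose $R$ as in ($*$) for the space $E=V+\tau V+\dots+\tau^DV$. The orthant $R\one+\N^d$ is tiled by segments $\{N+ke_l:0\leqslant k\leqslant D\}$. By the choice of $D$, one of these segments contains more than $r'(e+1)$ points of $Z$. Keeping every $(e+1)$th point, we obtain $N\geqslant R\one$ and integers $0\leqslant k_0<\dots<k_{r'}\leqslant D$ such that
$$
k_{i+1}-k_i>e,\qquad N_i:=N+k_ie_l\in Z .
$$
Since $\dim V'\leqslant r'$, there is a nontrivial relation $\sum_i\alpha_iG_{N_i}=0$. Evaluate it at $N-n$, for $0\leqslant n\leqslant N$. By \eqref{reflect} we get $\sum_i\alpha_iF_{N_i}(n+k_ie_l)=0$. So the element $\sum_i\alpha_i\tau^{k_i}F_{N_i}$ of $E$ vanishes on $[0,R]^d$, and is therefore zero. Applying $\varphi$ gives
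$$
\sum_i\alpha_i\,\tau^{k_i}\,\Pi_{N_i}=0 .
$$
The polynomials $\tau^{k_i}\Pi_{N_i}$ are nonzero and involve disjoint sets of powers of $\tau$. Hence every $\alpha_i$ is zero, a contradiction.

\emph{Step 2. Exponential polynomials away from the boundary.}
By Step 1 and by symmetry, each $a_i$ and each $b_j$ satisfies a linear recurrence with constant coefficients in each coordinate. After removing the powers of $\tau_l$ from these recurrences, we find an integer $R$ and decompositions
$$
a_i=\tilde a_i+a_i^0,\qquad b_j=\tilde b_j+b_j^0,
$$
in which $\tilde a_i,\tilde b_j$ are exponential polynomials and $a_i^0,b_j^0$ vanish on $R\one+\N^d$. Write $F_N=\tilde F_N+F_N^0$ and $G_N=\tilde G_N+G_N^0$ accordingly.

\emph{Step 3. There are no boundary terms.}
The functions $n\mapsto\tilde F_N(n)-\tilde G_N(N-n)$ lie in one finite-dimensional space of exponential polynomials, independent of $N$. By \eqref{reflect} they vanish for $R\one\leqslant n\leqslant N-R\one$. By ($*$), applied on the orthant $R\one+\N^d$, they vanish identically for all large $N$. For such $N$ we obtain $F^0_N(n)=G^0_N(N-n)$ whenever $0\leqslant n\leqslant N$.

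Now fix $n$. The right-hand side is zero for all large $N$, so $\sum_ia_i^0(n)A_i$ has support of density zero. Therefore $a_i^0(n)=0$ for every $i$. The $b_j$ are treated in the same way.
\end{proof}

\subsection{Application to band operators}

From now on we put $(u)_n=0$ for $n\in\Z^d\setminus\N^d$. We first record which forms are non-lacunary.

\begin{lem}\label{lem:nonlac}
\begin{enumerate}
\item[(i)] Let $u$ be positive-definite, and let $p\neq0$ have degree at most $w$ in each variable. Then the moments of $pu$ do not all vanish on any box $N+[0,w+1]^d$ with $N\in\N^d$. In particular, $u$ is not lacunary.
\item[(ii)] Let $d=1$, and let $u$ be regular with MOPS $\{P_n\}_{n\geqslant0}$. If a band operator satisfies $LP_n=\lambda_nP_n$ for all $n$, and no value occurs infinitely often among the $\lambda_n$, then $u$ is not lacunary.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The box contains a box $2N'+[0,w]^d$. If the moments of $pu$ vanished there, we would have $\la u,x^{2N'}p\bar p\ra=0$. This is impossible, because $x^{2N'}p\bar p$ is a nonzero sum of two squares of real polynomials.

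(ii) Suppose that $p$ is monic of degree $e$ and that the support of the moments of $w=pu$ has density zero. This support is infinite, since a regular form is annihilated by no nonzero polynomial. Let $s$ be the half-width of $L$. There are infinitely many $T$ with
$$
(w)_T\neq0,\qquad (w)_{T-1}=\dots=(w)_{T-e-s}=0 .
$$
The operator $L$ is symmetric for $u$, so
$$
\la w,\,x^{T-e}Lp\ra=\la u,\,(Lp)\,px^{T-e}\ra=\la w,\,L(px^{T-e})\ra .
$$
The polynomials $x^{T-e}Lp$ and $L(px^{T-e})$ involve only powers between $T-e-s$ and $T$. Their coefficients of $x^T$ are $\lambda_e$ and $\lambda_T$. Hence $\lambda_T=\lambda_e$ for infinitely many $T$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rigid}]
Let $c_j$ and $c'_j$ be the diagonals of $L$ and $M$. With $f=x^n$ and $g=x^m$, equation \eqref{adj} becomes
$$
\sum_{j\in J}c_j(n)\,(u)_{n+m+j}=\sum_{j\in J}c'_j(m)\,(v)_{n+m+j}.
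$$
This is \eqref{fe} with $A_j(N)=(u)_{N+j}$ and $B_j(N)=(v)_{N+j}$. For $N\geqslant s\one$ we have
\begin{equation}\label{comb}
\sum_j\gamma_jA_j(N)=(pu)_{N-s\one},\qquad p=\sum_j\gamma_jx^{j+s\one},
\end{equation}
and likewise for the $B_j$. Since $u$ and $v$ are not lacunary, Proposition \ref{prop:fe} shows that all the diagonals are exponential polynomials.

Now let $u$ be positive-definite, and put $I=\{0,\dots,2s+1\}^d$. By \eqref{comb} and Lemma \ref{lem:nonlac}(i), for $N\geqslant s\one$ the vectors $(A_j(N+i))_{j\in J}$, $i\in I$, span $\C^J$. In the notation of the previous proof, there are thus numbers $\alpha_{j,i}(N)$ with $c_j=\sum_{i\in I}\alpha_{j,i}(N)F_{N+i}$. Take $R\geqslant s$, $t\in\N^d$ and $N=R\one+t$. By \eqref{reflect},
$$
c_j(n+t)=\sum_{i\in I}\alpha_{j,i}(N)\,G_{N+i}(R\one+i-n),\qquad 0\leqslant n\leqslant R\one .
$$
On $[0,R]^d$, every translate of every $c_j$ therefore lies in the span of the $\#J\cdot\#I$ functions $n\mapsto c'_{j'}(R\one+i-n)$. As $R$ is arbitrary, ($*$) shows that the translates span a space of dimension at most $\#J\cdot\#I$. This space is translation invariant. For each base $\omega$, it consequently contains functions $\pi(n)\omega^n$ with $\pi$ a polynomial of each of the degrees $0,\dots,\kappa_\omega$. This proves \eqref{bound}.
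\end{proof}

\section{Pearson equations and symmetric band operators}\label{sec:pearson}

\subsection{Background}\label{sec:background}

It is convenient to be able to divide forms by polynomials. Let $K=\C(x_1,\dots,x_d)$, and let
$$
\cQ=K\otimes_{\cP}\cP' .
$$
This is a $K$-vector space. A form is zero in $\cQ$ exactly when some nonzero polynomial annihilates it. In particular, a non-lacunary form is nonzero in $\cQ$, and two forms whose moments agree for all large $N$ are equal in $\cQ$.

Let $\theta_i$ act on forms by transposition, so that $\theta_iw=-\partial_i(x_iw)$. Then
$$
(\theta_iw)_N=N_i\,(w)_N,\qquad (h_\omega w)_N=\omega^N(w)_N .
$$
These operators commute with each other. They extend to $\cQ$ by the rules
\begin{equation}\label{rules}
\theta_i(\rho w)=\rho\,\theta_iw-(\theta_i\rho)\,w,\qquad h_\omega(\rho w)=\rho(x/\omega)\,h_\omega w,\qquad\rho\in K .
\end{equation}
For a Laurent polynomial $a=\sum_j\gamma_jx^j$, we write $au$ for the form with moments $\sum_j\gamma_j(u)_{N+j}$. Its class in $\cQ$ is the product of $a$ and $u$.

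Let $u$ be nonzero in $\cQ$. Clearing denominators and using \eqref{rules}, we see that:
\begin{itemize}
\item $u$ satisfies an equation \eqref{P} if and only if $\sum_i\rho_i\theta_iu\in Ku$ for some $\rho_i\in K$, not all zero;
\item $u$ satisfies an equation \eqref{qP} for a given $\omega\neq\one$ if and only if $h_\omega u\in Ku$.
\end{itemize}
Hence $\Gamma(u)=\{\omega:h_\omega u\in Ku\}$, and this set is a group.

When $d=1$, the convention $\la D_qw,f\ra=-\la w,D_qf\ra$ gives
$$
(q-1)\,xD_qw=w-q\,h_qw,\qquad (q-1)\,D_q(xw)=w-h_qw .
$$
By the second identity, \eqref{qP} implies an equation $D_\omega(\Phi u)+\Psi u=0$ with $\Phi=xp$. By the first, $D_q(\Phi u)+\Psi u=0$ implies
\begin{equation}\label{rq}
h_qu=r_q\,u\quad\text{in }\cQ,\qquad r_q(x)=\frac{\Phi(x)+(q-1)x\Psi(x)}{q\,\Phi(x/q)} .
\end{equation}

\subsection{From band operators to Pearson equations}

For a symmetric differential operator in one variable, it is classical that the two leading coefficients give a Pearson equation; see \cite[\S3.1]{CS}. The same comparison works for the operators \eqref{dd}.

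\begin{prop}\label{prop:leading}
Let $u,v$ be nonzero in $\cQ$. Let $L=\sum a_{\omega,k}\theta^kh_\omega$ and $M=\sum b_{\omega,k}\theta^kh_\omega$ be differential--dilation operators satisfying \eqref{adj}. Let $\omega$ be a base of $L$, and put $\kappa=\kappa_\omega$.
\begin{enumerate}
\item[(i)] The point $\omega^{-1}$ is a base of $M$, and in $\cQ$ we have
\begin{equation}\label{top}
a_{\omega,k}\,u=(-1)^{\kappa}\,h_\omega^{-1}(b_{\omega^{-1},k}\,v)\qquad\text{for }|k|=\kappa .
\end{equation}
In particular, $K\,h_\omega u=Kv$.
\item[(ii)] If $\kappa\geqslant1$, then $u$ satisfies an equation \eqref{P}.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\leqslant n\leqslant N$, equation \eqref{adj} with $f=x^n$ and $g=x^{N-n}$ says that
$$
\sum_{\omega,k}n^k\omega^n\,(a_{\omega,k}u)_N=\sum_{\omega,k}(N-n)^k\omega^{N-n}\,(b_{\omega,k}v)_N .
$$
By ($*$), for all large $N$ this is an identity between exponential polynomials in $n$. Write $a_k=a_{\omega,k}$ and $w_k=h_\omega^{-1}(b_{\omega^{-1},k}v)$. The coefficients of $\omega^n$ give the polynomial identity
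\begin{equation}\label{polyid}
\sum_kn^k\,(a_ku)_N=\sum_k(N-n)^k\,(w_k)_N .
\end{equation}

Let $\kappa'$ be the largest $|k|$ for which $a_k$ or $b_{\omega^{-1},k}$ is nonzero. The terms of degree $\kappa'$ in $n$ give $a_ku=(-1)^{\kappa'}w_k$ in $\cQ$, for $|k|=\kappa'$. Since $u$ and $v$ are nonzero in $\cQ$, it follows that $\kappa'=\kappa$, and (i) is proved. It also follows that every $w_k$ lies in $Ku$.

If $\kappa\geqslant1$, choose $k$ with $|k|=\kappa-1$ and $a_{k+e_i}\neq0$ for some $i$. The coefficient of $n^k$ in \eqref{polyid}, together with \eqref{top}, gives
$$
a_ku=(-1)^{\kappa-1}w_k-\sum_i(k_i+1)\,\theta_i(a_{k+e_i}u).
$$
By \eqref{rules}, we conclude that $\sum_i(k_i+1)\,a_{k+e_i}\theta_iu\in Ku$. This proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:pearson}]
It is clear that (a) implies (b).

Assume (b). By Theorem \ref{thm:rigid}, the operator has the form \eqref{dd}. It is not a multiplication, so either it has a base $\omega\neq\one$, or $\kappa_{\one}\geqslant1$. Proposition \ref{prop:leading} gives \eqref{qP} in the first case and \eqref{P} in the second.

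Assume \eqref{P}, and put $A=\sum_i\Phi_i\partial_i-\Psi/2$. Then
$$
\la u,(Af)g+f(Ag)\ra=\Big\la u,\sum_i\Phi_i\partial_i(fg)-\Psi fg\Big\ra=0 .
$$
So $A^2$ is a symmetric differential operator of order two.

Assume \eqref{qP}. Then
$$
\la u,p\,(h_\omega f)\,g\ra=\la h_\omega(pu),f\,h_\omega^{-1}g\ra=\la u,f\,r\,h_\omega^{-1}g\ra ,
$$
so $p\,h_\omega+r\,h_\omega^{-1}$ is symmetric. This operator is not a multiplication, except when $\omega^2=\one$ and $r=-p$. In that case choose $i$ with $\omega_i=-1$. Then $h_\omega(x_ipu)=x_ipu$, and $x_ip\,h_\omega$ is symmetric.
\end{proof}

\subsection{The three calculi in one variable}

From now on $d=1$. Multiplication by a nonzero polynomial maps $\cP'$ onto itself, so every element of $\cQ$ is the class of a form. A form is zero in $\cQ$ exactly when its moments agree with an exponential polynomial for all large $N$.

The next lemma is a first-order case of the rationality theorems of Ramis \cite{Ramis}, B\'ezivin and Boutabaa \cite{BB}, and Sch\"afke and Singer \cite{SS}. We give a direct proof, which needs no assumption on the moduli of $p$ and $q$.

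\begin{lem}\label{lem:exclusive}
Let $u$ be nonzero in $\cQ$.
\begin{enumerate}
\item[(i)] The group $\Gamma(u)$ does not contain two multiplicatively independent numbers.
\item[(ii)] If $\theta u\in Ku$, then every element of $\Gamma(u)$ is a root of unity.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $h_pu=r_pu$ and $h_qu=r_qu$, with $p,q$ multiplicatively independent. Since $h_p$ and $h_q$ commute,
\begin{equation}\label{cocycle}
r_p(x/q)\,r_q(x)=r_q(x/p)\,r_p(x).
\end{equation}
Let $\dv r$ denote the divisor of $r$ on $\C^*$, viewed in the group ring $\Z[\C^*]$. Then \eqref{cocycle} gives $([q]-1)\dv r_p=([p]-1)\dv r_q$. The group ring is a free module over the Laurent polynomial ring generated by $[p]$ and $[q]$, in which $[p]-1$ and $[q]-1$ are non-associate primes. So there is a divisor $E$ with
$$
\dv r_p=([p]-1)E,\qquad \dv r_q=([q]-1)E .
$$
Let $w$ be a form whose class is $u$ divided by a rational function with divisor $E$. By \eqref{rules}, we have $h_qw=\alpha x^aw$ and $h_pw=\beta x^bw$ in $\cQ$, with $\alpha,\beta\in\C^*$ and $a,b\in\Z$. The relation \eqref{cocycle} for $w$ reads $p^a=q^b$, so $a=b=0$.

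Hence, for large $N$, the sequences
$$
y_N=(q^N-\alpha)(w)_N,\qquad y'_N=(p^N-\beta)(w)_N
$$
are exponential polynomials, and $(p^N-\beta)y_N=(q^N-\alpha)y'_N$. The ring of exponential polynomials is a free module over the factorial ring $\C[N,p^{\pm N},q^{\pm N}]$, in which $p^N-\beta$ and $q^N-\alpha$ are coprime. Therefore $q^N-\alpha$ divides $y_N$. Since $q^N\neq\alpha$ for large $N$, the moments $(w)_N$ are eventually an exponential polynomial. Thus $w=0$ in $\cQ$, a contradiction.

(ii) Suppose that $\theta u=\rho u$ and $h_qu=ru$, where $q$ is not a root of unity. Since $\theta$ and $h_q$ commute,
\begin{equation}\label{cocycle2}
\rho(x)-\rho(x/q)=x\,r'(x)/r(x).
\end{equation}
Consider the points of $\C^*$ at which $\rho\,dx/x$ has a multiple pole or a non-integer residue. By \eqref{cocycle2}, this finite set is stable under multiplication by $q$, so it is empty. Hence there is $\phi\in K$, $\phi\ne0$, such that $\rho-x\phi'/\phi$ is a Laurent polynomial.

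Replace $u$ by a form $w$ of class $\phi u$. By \eqref{rules}, $\rho$ is then a Laurent polynomial. Now \eqref{cocycle2} shows that $r=\alpha x^a$, and then that $a=0$ and $\rho$ is a constant $\beta$. So $(q^N-\alpha)(w)_N$ and $(N-\beta)(w)_N$ are eventually exponential polynomials. We conclude as in (i), working over $\C[N,q^{\pm N}]$.
\end{proof}

\begin{lem}\label{lem:positive}
If $u$ is positive-definite, the only roots of unity that can lie in $\Gamma(u)$ are $\pm1$. If $u$ is given by a positive measure with infinite support in $[0,\infty)$, then $\Gamma(u)\subset(0,\infty)$.
\end{lem}

\begin{proof}
Let $\mu$ be a positive measure on $\R$ representing $u$, and let $p\neq0$ be a polynomial. Put $\nu=|p|\mu$, and let $R\in(0,\infty]$ be the supremum of $|x|$ on the support of $\nu$. Let $\varepsilon_\pm$ be the limits of $p/|p|$ as $x\to\pm R$ inside $(-R,R)$. As $N\to\infty$, the normalised measures $|x|^N\nu$ concentrate at $|x|=R$. Hence
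\begin{equation}\label{asym}
\frac{(pu)_N}{\int|x|^Nd\nu}=t_N\,\varepsilon_++(-1)^N(1-t_N)\,\varepsilon_-+o(1),\qquad 0\leqslant t_N\leqslant1,
\end{equation}
where $t_N=1$ if $\mu$ is supported in $[0,\infty)$.

In the latter case, \eqref{asym} shows that $(pu)_N/|(pu)_N|$ converges for every $p\neq0$. An equation $\omega^N(pu)_N=(ru)_N$ then forces $(\omega/|\omega|)^N$ to converge, so $\omega>0$.

In general, let $\zeta\in\Gamma(u)$ have finite order $\ell$. Let $u^{(j)}$ be the form obtained from $u$ by keeping only the moments of index $N\equiv j\pmod\ell$. Each $u^{(j)}$ is a linear combination of the $h_\zeta^iu$, so it lies in $Ku$, and at least one of them is nonzero in $\cQ$. For that $j$ we have $ru^{(j)}=pu$ in $\cP'$, with nonzero polynomials $p,r$. After multiplying by $\prod_{i=1}^{\ell-1}r(\zeta^ix)$, we may assume that $r\in\C[x^\ell]$. Then $(pu)_N=0$ unless $N\equiv j\pmod\ell$.

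The same vanishing holds for the real and imaginary parts of $p$, so we may take $p$ real. Then $\varepsilon_\pm\in\{1,-1\}$. By \eqref{asym}, $(pu)_N\neq0$ for all large $N$ with $(-1)^N\varepsilon_-=\varepsilon_+$. Hence $\ell$ divides $2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:rigid}, $L$ has the form \eqref{dd}, and we may assume $L\neq0$. Let $\gamma=1$ if $u=v$, and let $\gamma$ be any base of $L$ otherwise. By Proposition \ref{prop:leading}(i), we have $K\,h_\omega u=Kv=K\,h_\gamma u$ for every base $\omega$. So the numbers $\omega/\gamma$ generate a finitely generated subgroup $G$ of $\Gamma(u)$. Its torsion subgroup is generated by a root of unity $\zeta$, and its rank is at most one by Lemma \ref{lem:exclusive}(i).

If the rank is zero, we are in case (D). If it is one, $G$ is generated by $\zeta$ and one further element $q$, of infinite order. Lemma \ref{lem:exclusive}(ii) and Proposition \ref{prop:leading}(ii) then show that $\kappa_\omega=0$ for every base, which is case (Q). The statements on positive forms follow from Lemma \ref{lem:positive}.
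\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:BK}]
The operator $L$ is symmetric for $u$, and $u$ is not lacunary by Lemma \ref{lem:nonlac}. Apply Theorem \ref{thm:three}, and note that $\lambda_n$ is the diagonal $c_0(n)$ in \eqref{band}.
\end{proof}

\subsection{The self-adjoint form and the $q$-Jacobi-Stirling numbers}

The $q$-Jacobi-Stirling numbers of the second kind are defined in \cite{LZ} by
$$
y^l=\sum_{j=0}^l\JS_l^j(z;q)\prod_{i=0}^{j-1}\Big(y-[i]_q\big(z+[i]_{q^{-1}}\big)\Big).
$$
They are polynomials in $z$. Let $N=n+m$, and take $z=-[N]_{q^{-1}}$ and $y=-q^{1-N}[n]_q[m]_q$. We have
$$
z+[i]_{q^{-1}}=-q^{1-N}[N-i]_q,\qquad [n]_q[m]_q-[i]_q[N-i]_q=q^i\,[n-i]_q[m-i]_q .
$$
The definition therefore becomes
\begin{equation}\label{JS}
\big([n]_q[m]_q\big)^l=\sum_{j=0}^l(-q^{N-1})^{l-j}\,q^{\binom j2}\,\JS_l^j\big(-[N]_{q^{-1}};q\big)\prod_{i=0}^{j-1}[n-i]_q[m-i]_q .
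\end{equation}
This also holds at $q=1$. The last product is the coefficient of $x^{N-2j}$ in $D_q^jx^n\,D_q^jx^m$.

\begin{proof}[\bf Proof of Theorem \ref{thm:lagrange}]
We may assume that $L$ is not a multiplication. Put $B(n,m)=\la u,x^mLx^n\ra$. This is symmetric in $n$ and $m$.

In case (Q), write $L=\sum_{|i|\leqslant k}a_ih_q^i$, with $q\in\Gamma(u)$ as in the proof of Theorem \ref{thm:three}. Symmetrising, we get
$$
B(n,m)=\tfrac12\sum_{|i|\leqslant k}(q^{in}+q^{im})\,(a_iu)_N .
$$
We have $q^nq^m=q^N$ and $q^n+q^m=1+q^N-(q-1)^2[n]_q[m]_q$. So $q^{in}+q^{im}$ is a polynomial of degree $|i|$ in $[n]_q[m]_q$, with coefficients in the ring $\mathcal R=\C[q^{\pm N}]$.

In case (D), write $L=\sum_{i\leqslant\kappa}a_i\theta^i$ with $a_\kappa\neq0$. By \eqref{top}, $\kappa$ is even, say $\kappa=2k$. Then
$$
B(n,m)=\tfrac12\sum_{i\leqslant2k}(n^i+m^i)\,(a_iu)_N ,
$$
and $n^i+m^i$ is a polynomial of degree at most $i/2$ in $nm$, with coefficients in $\mathcal R=\C[N]$.

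In both cases, multiplying the moments by an element of $\mathcal R$ preserves the line $Ku$. In case (Q) this is because $q\in\Gamma(u)$, and in case (D) it follows from Proposition \ref{prop:leading}(ii). The coefficients in \eqref{JS} also lie in $\mathcal R$. Hence there are forms $w_0,\dots,w_k$, whose classes lie in $Ku$, such that
$$
B(n,m)=\sum_{j=0}^k(w_j)_N\prod_{i=0}^{j-1}[n-i]_q[m-i]_q,\qquad n,m\geqslant0 .
$$
This is \eqref{lagrange} on monomials, with $u_j=x^{2j}w_j$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:classical}]
The eigenvalues of $\cL_q$ are $[n]_{q^{-1}}\big([n-1]_q\,\Phi''(0)/2-\Psi'(0)\big)$. This is a nonconstant Laurent polynomial in $q^n$, so $u$ is not lacunary by Lemma \ref{lem:nonlac}(ii).

Let $L\neq0$ be a band operator with the same MOPS of eigenfunctions. By Theorem \ref{thm:rigid}, Proposition \ref{prop:leading} and Lemma \ref{lem:exclusive}(ii), we have $L=\sum_{|i|\leqslant k}a_ih_q^i$ with $a_k\neq0$. Here the range is symmetric because $a_i\neq0$ if and only if $a_{-i}\neq0$. If $k=0$, then $L$ is a multiplication with an eigenfunction, so it is a constant.

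Let $k\geqslant1$. The coefficient of $h_q$ in $\cL_q$ is $b=\Phi/((q-1)x)^2\neq0$. The operators $L$ and $\cL_q$ commute, and the coefficient of $h_q^{k+1}$ gives
$$
a_k(x)\,b(q^kx)=b(x)\,a_k(qx).
$$
The leading coefficient $\prod_{i=0}^{k-1}b(q^ix)$ of $\cL_q^k$ satisfies the same equation. The quotient of the two is a rational function invariant under $x\mapsto qx$, and hence a constant $c$. By induction on $k$, the operator $L-c\cL_q^k$ is a polynomial in $\cL_q$. Finally, \cite[Theorem 2]{LZ} writes each power of $\cL_q$ as a linear combination of the $\cL_{j;q}$.
\end{proof}

\section{Particular cases}\label{sec:examples}

\subsection{Three $q$-classical families}

Let $u$ be $q$-classical, let $r_q$ be as in \eqref{rq}, and suppose that $h_\omega u=r_\omega u$. As in \eqref{cocycle},
\begin{equation}\label{test}
\frac{r_q(x/\omega)}{r_q(x)}=\frac{r_\omega(x/q)}{r_\omega(x)} .
\end{equation}
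So the image of $\dv r_q$ in $\Z[\C^*/q^{\Z}]$ is invariant under multiplication by $\omega$. We apply this to the three families worked out in \cite[\S4]{LZ}, with the polynomials $\Phi$ and $\Psi$ given there.

For the \emph{Al-Salam--Carlitz polynomials} we find $r_q=(x-1)(x-a)/(aq)$, with divisor $[1]+[a]$. Hence $\Gamma(u)=q^{\Z}$ whenever $a^2\notin q^{\Z}$ or $a\in q^{\Z}$. Some condition on $a$ is needed in Corollary \ref{cor:classical}. For $a=-1$ the form is even, and the reflection $h_{-1}$ is an additional eigenoperator.

For the \emph{Stieltjes--Wigert polynomials} we find $r_q=q^{-1/2}/x$. The left-hand side of \eqref{test} is then $\omega$. Letting $x\to\infty$ on the right shows that $\omega\in q^{\Z}$.

For the \emph{little $q$-Jacobi polynomials} we find $r_q=(x-1)/(aq(bx-1))$, with divisor $[1]-[1/b]$. Hence $\Gamma(u)=q^{\Z}$ whenever $b\notin q^{\Z}$.

Under these conditions, the operators $\cL_{k;q}$ span all the band operators that have these polynomials as eigenfunctions.

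\subsection{Hankel matrices commuting with a band matrix}

Several weighted Hankel matrices have been diagonalised by finding a tridiagonal matrix that commutes with them \cite{KS,StSt}. Theorem \ref{thm:pearson} limits the reach of this method, whatever the bandwidth.

Let $H_{nm}=w_nw_m(u)_{n+m}$, with $w_n\neq0$ and $u$ non-lacunary. Suppose that $BH=HB$ for a nonscalar band matrix $B$. Then \eqref{adj} holds with $v=u$ and
$$
Lx^n=\sum_kB_{nk}\,\frac{w_k}{w_n}\,x^k,\qquad Mx^m=\sum_kB_{km}\,\frac{w_k}{w_m}\,x^k .
$$
If $L$ were a multiplication, then $M=L$, because no nonzero polynomial annihilates $u$. The matrix $B$ would then be both upper and lower triangular, with constant diagonal, and so scalar. Hence $u$ satisfies \eqref{P} or \eqref{qP}. Moreover, every diagonal of the matrix $(B_{nk}w_k/w_n)$ is an exponential polynomial.

\subsection{The hypotheses cannot be dropped}

\subsubsection*{A lacunary regular form}
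Let $(u)_N=1$ if $N+2$ is a power of $2$, and $(u)_N=0$ otherwise. The Hankel matrix of size $n$ has a $1$ in position $(i,j)$, $1\leqslant i,j\leqslant n$, exactly when $i+j$ is a power of $2$. Let $2^{k-1}\leqslant n<2^k$. Each row and each column of index at least $2^{k-1}$ contains a single $1$. So a permutation contributing to the determinant must reverse the interval $[2^k-n,n]$. By induction the determinant is $\pm1$, and $u$ is regular.

Let $v_2$ be the $2$-adic valuation. The diagonal operator $Lx^n=v_2(n+1)\,x^n$ is symmetric for $u$, since two positive integers whose sum is a power of $2$ have the same valuation. It does not raise degrees, so it has the MOPS of $u$ as eigenfunctions. However, the series
$$
\sum_{n\geqslant1}v_2(n)\,t^n=\sum_{k\geqslant1}\frac{t^{2^k}}{1-t^{2^k}}
$$
is unbounded near every root of unity of order a power of $2$. It is therefore not rational, and $L$ is not a differential--dilation operator.

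\subsubsection*{An adjoint that is not banded}
Let $u=v$ be Lebesgue measure on $[0,1]$. The band operator $Lx^n=x^{n+1}/(n+1)$ has the adjoint $Mx^m=(1-x^{m+1})/(m+1)$. This differs from a band operator only by an operator of rank one, and yet $1/(n+1)$ is not an exponential polynomial. An elliptic example with a non-banded adjoint is given in \cite{Zh2}.

\subsubsection*{Another basis}
Theorem \ref{thm:rigid} fails if the monomials are replaced by the Chebyshev polynomials $T_n$. We use the moments of Zhedanov's elliptic polynomials on the unit circle \cite{Zh3}. Fix a modulus $0<k<1$ and a real number $w$ incommensurable with the real period of the Jacobi functions. Define
$$
\la u,T_n\ra=\cn(wn),\qquad \la v,T_n\ra=\dn(wn).
$$
Both forms are positive-definite, because $\cn$ and $\dn$ have cosine series with positive coefficients. With $\Delta=1-k^2\sn^2(wn)\sn^2(wm)$, the addition formulas give
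$$
\la u,T_nT_m\ra=\frac{\cn(wn)\cn(wm)}{\Delta},\qquad \la v,T_nT_m\ra=\frac{\dn(wn)\dn(wm)}{\Delta}.
$$
So the operator defined by $CT_n=\cd(wn)\,T_n$ satisfies $\la v,Cf\,Cg\ra=\la u,fg\ra$. Consequently $C^{-1}xC$ is symmetric for $u$.

This operator is tridiagonal in the basis $\{T_n\}$. For $n\geqslant1$ its raising diagonal is $E(wn)$, where $E(z)=\cd(z)/(2\cd(z+w))$ is a nonconstant elliptic function. A linear recurrence for $E(wn)$ with constant coefficients would extend, by density, to a linear relation among the functions $E(z+iw)$, $i\in\N$. No such relation exists, since $w$ has infinite order modulo the periods and an extreme pole cannot be cancelled.

\bigskip

Two questions remain. The first is to classify the forms for which a band operator has an adjoint that merely raises degrees by a bounded amount; this is the structure relation problem for arbitrary operators. The second is to find the analogue of Theorem \ref{thm:rigid} for the Askey--Wilson basis. The examples above suggest that elliptic functions may appear in the answers.

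\end{document}
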